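\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title{A short proof of effective coherence over locally quasi-convex hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bumagin and Macdonald. It states that the finitely generated groups discriminated by a torsion-free locally quasi-convex hyperbolic group $\Gamma$ are effectively coherent, and that they can be enumerated, recognized, and effectively embedded in iterated centralizer extensions of $\Gamma$. The proof also covers their result on iterated amalgams with virtually abelian groups, where torsion is allowed. Our algorithm for subgroup presentations consists of two searches in a Bass--Serre tree. It uses neither folding moves nor relative quasi-convexity.
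\end{abstract}

\tableofcontents

\section{Introduction}

A group is \emph{coherent} when all of its finitely generated subgroups have finite presentations, and \emph{effectively coherent} when some algorithm finds these presentations from subgroup generators. We study this property for groups \emph{discriminated} by a group $\Gamma$, that is, groups in which any finite set of non-trivial elements survives under some homomorphism to $\Gamma$.

For $\Gamma$ free, the finitely generated examples are the limit groups. Their effective coherence is due to Kharlampovich and Myasnikov \cite{KM06} and to Groves and Wilton \cite{GW09}. The proof in \cite{GW09} is brief, but it depends on local retractions and so applies only to residually finite groups. Bumagin and Macdonald \cite{BM16} treated every hyperbolic group $\Gamma$ that is \emph{locally quasi-convex}, meaning that its finitely generated subgroups are all quasi-convex. We give a new proof of their theorem. The terms in the statement are recalled in \S\ref{Sec:Main}, and a presentation of $\Gamma$ may be regarded as part of the input.

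\begin{maintheorem}[\cite{BM16}]
Let $\Gamma$ be a locally quasi-convex hyperbolic group. If $\Gamma$ is torsion-free, each of the following tasks can be performed by an algorithm.
\begin{enumerate}[(i)]
\item From a finite presentation of a group $G$ discriminated by $\Gamma$, find a chain of centralizer extensions $\Gamma=G_0<\dots<G_n$ and an embedding $G\hookrightarrow G_n$ (Theorem~\ref{Thm:Embedding}).
\item From such a presentation and a finite set $X\subset G$, find a finite presentation of $\gp{X}$ (Theorem~\ref{Thm:Embedding}).
\item From a finite presentation of any group $G$ and a solution to its word problem, decide whether $\Gamma$ discriminates $G$ (Theorem~\ref{Thm:Embedding}).
\item List one presentation for each isomorphism class of finitely generated groups discriminated by $\Gamma$ (Theorem~\ref{Thm:Enumeration}).
\end{enumerate}
The next task can be performed whether or not $\Gamma$ has torsion.
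\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item From a chain $\Gamma=G_0<\dots<G_n$ with $G_{i+1}=G_i*_{E(g_i)}V_i$, where $g_i\in G_i$ is hyperbolic of infinite order and $V_i$ is finitely generated and virtually abelian, and from a finite set $X\subset G_n$, find a finite presentation of $\gp{X}$ (Theorem~\ref{Thm:Chain}).
\end{enumerate}
\end{maintheorem}

The work lies in (v). As in \cite{BM16}, we argue by induction along the chain and carry a second problem through the induction. It is a form of their \emph{power coset membership problem}.

\begin{problem}\label{Prob:Powers}
Given elements $c,g$ and a finitely generated subgroup $H$, compute
\[
M(c,H,g)=\{m\in\Z \mid c^m\in Hg\}.
\]
This set is either empty or of the form $m_0+k\Z$ with $k\ge0$.
\end{problem}

The hard case is that of an element $c$ which translates along an axis in the Bass--Serre tree of an amalgam. Our procedure is to take a subtree on which $H$ acts cocompactly and to walk along the axis in both directions, until we have either left the subtree at both ends or met a power of $c$ in $H$. To show that the walk stops we introduce \emph{height functions}. These are integer-valued functions on a group that imitate projection to a cyclic subgroup, and they pass easily from a vertex group to an amalgam. The algorithm for an amalgam never evaluates them, so no constants have to be computed above the level of $\Gamma$.

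This replaces the coset graphs, semi-canonical forms and \textsc{ReadPower} algorithm of \cite{BM16}. It also removes their analysis of relative Cayley graphs and their appeal to the theorem of Bigdely and Wise \cite{BW13} on local relative quasi-convexity. We do not quote the folding theorem of \cite{KWM05} either, since the case we need has a short direct proof. Apart from textbook material, the proof of (v) uses only the known algorithms for quasi-convex subgroups of $\Gamma$ itself and the almost malnormality of the subgroups $E(g_i)$ and $V_i$.

Another approach is to use the algorithms that detect relatively quasi-convex subgroups, found in increasing generality in \cite{KMW17}, \cite{Kim19} and \cite{Car22}. That route needs local relative quasi-convexity of $G_n$, together with automatic structures or computable bounded coset penetration constants. None of these appears here.

Several of our ingredients have earlier sources. Theorem~\ref{Thm:Subtree} is a version of the main result of \cite{KWM05}. Its proof combines Stallings' use of immersions \cite{Sta83} with the gluing of copies of a finite tree along partial isometries, as in \cite{LP97}. Height functions are modelled on projections to peripheral cosets (see \cite{Sis13}). The claim inside Lemma~\ref{Lem:Overlap} corresponds to the double coset condition of \cite{BM16}, and related conditions occur in work on the Howson property \cite{Bur72,DLLRW25}. The counting argument in Lemma~\ref{Lem:Gamma} is standard and is also used in \cite{BM16}. Finally, we deduce (i)--(iv) from (v) by the method of \cite{GW09}, using four published results stated in \S\ref{Sub:Discriminated}.

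\section{Subgroups and power cosets in amalgamated products}\label{Sec:Amalgam}

\subsection{Effective groups}

Groups are given by finite presentations, elements by words, and subgroups by finite tuples of generators.

\begin{definition}
A group is \emph{effective} if it comes with an algorithm for Problem~\ref{Prob:Powers} and an algorithm that, for any finite tuple $X$, finds a finite presentation of $\gp{X}$ on the generators $X$.
\end{definition}

Taking $c=1$ in Problem~\ref{Prob:Powers} shows that membership in finitely generated subgroups of an effective group is decidable. We will twice use the following partial converse.

\begin{remark}\label{Rem:Finite}
Suppose that membership in $H$ is decidable, and that we know an integer $N$ such that either $c^k\in H$ for some $0<k\le N$, or $M(c,H,g)\subseteq[-N,N]$. Then $M(c,H,g)$ can be computed by finitely many membership tests, because it is invariant under translation by $k$ whenever $c^k\in H$.
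\end{remark}

\begin{lemma}\label{Lem:Compare}
Let $E$ be a virtually cyclic subgroup of an effective group. Given cosets $Kg$ and $K'g'$ of finitely generated subgroups, we can decide whether $Kg\cap E$ is empty and whether $Kg\cap E=K'g'\cap E$.
\end{lemma}

\begin{proof}
Compute a presentation of $E$. Run coset enumeration on all of its cyclic subgroups in parallel, until a decomposition $E=\gp{c}t_1\cup\dots\cup\gp{c}t_r$ is found. The set $Kg\cap E$ determines, and is determined by, the computable sets $M(c,K,gt_j^{-1})$.
\end{proof}

\subsection{Presentations from a finite subtree}

Throughout the rest of \S\ref{Sec:Amalgam},
\[
G=A*_EV,\qquad\text{with $A$ and $V$ effective and $E$ virtually cyclic.}
\]
Let $T$ be the Bass--Serre tree. It has an edge $e_0$ with stabilizer $E$, whose endpoints $a$ and $b$ have stabilizers $A$ and $V$. The \emph{type} of a vertex is its $G$-orbit, so each edge has one endpoint of each type. A \emph{cell} is a vertex or an edge. For cells $\alpha,\beta$ and $H\le G$, put
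\[
H(\alpha,\beta)=\{h\in H\mid h\alpha=\beta\}.
\]

Membership in $E$ is decidable in $A$ and in $V$, so we can put elements of $G$ in reduced form. Hence we can test cells for equality, compute segments of $T$, and rewrite an element that fixes $a$ or $b$ in the generators of $A$ or $V$. By conjugation, every vertex stabilizer is effective.

\begin{theorem}\label{Thm:Subtree}
Given $H=\gp{X}\le G$ and vertices $w,w'$ of $T$, we can compute a finite presentation of $H$ on $X$. We can also decide whether $H(w,w')$ is empty and, if it is not, express it as a coset of a finitely generated subgroup. In particular, $H\cap A$ is finitely generated.
\end{theorem}

\begin{proof}
Let $Y$ be a finite subtree containing $a$, $w$, $w'$ and $xa$ for all $x\in X$. Consider a finite tuple $R$ of words in $X$ which extends $X$ and satisfies $Y\cap rY\neq\emptyset$ for all $r\in R$. Let $F$ be the free group on $R$, and let $\theta:F\to H$ be the natural surjection.

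Form a finite labelled graph whose nodes are the cells of $Y$. It has an arrow $\alpha\to r\alpha$ labelled $r\in R$ whenever both cells lie in $Y$. Let $L(\alpha,\beta)\subseteq F$ be the set of labels of paths from $\alpha$ to $\beta$, where labels are multiplied from right to left and an arrow crossed backwards contributes $r^{-1}$. Thus $\theta L(\alpha,\beta)\subseteq H(\alpha,\beta)$. From the graph we can compute finitely many generators for each group $L(\beta,\beta)$, and $L(\alpha,\beta)$ is either empty or a known right coset of this group.

Let $e,e'$ be edges of $Y$, with respective endpoints $v,v'$ of the same type. Then $L(e,e')\subseteq L(v,v')$. Call $R$ \emph{closed} if, for all such $e,e',v,v'$,
\begin{equation}\label{Eqn:Closed}
\theta L(e,e')=\theta L(v,v')\cap G(e,e').
\end{equation}

\emph{A closed tuple can be found.} Edge stabilizers in $H$ are virtually cyclic, hence finitely generated. Extend $X$ by generators of each $H(e,e)$ and by one element of each non-empty $H(e,e')$, where $e,e'$ range over the edges of $Y$. The resulting tuple has $\theta L(e,e')=H(e,e')$, so it is closed.

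Moreover, (\ref{Eqn:Closed}) is decidable. Write $e=se_0$ and $e'=s'e_0$. The bijection $g\mapsto s'^{-1}gs$ takes $G(e,e')$ to $E$. It takes each of $\theta L(e,e')$ and $\theta L(v,v')$ to the empty set or to a coset of a finitely generated subgroup in $A$ or $V$, according to the type of $v$. So Lemma~\ref{Lem:Compare} applies. We now enumerate tuples until a closed one appears, and we fix this $R$.

\emph{The presentation.} For each vertex $v$ of $Y$, the map $\theta$ sends the finitely generated group $L(v,v)$ into the stabilizer of $v$, which is effective. So we can compute finitely many normal generators for the kernel of $\theta|_{L(v,v)}$. Let $P$ be the quotient of $F$ by all these relators, and write $\theta$ also for the induced surjection $P\to H$. We will show that it is an isomorphism.

Take one copy of $Y$ for each element of $P$, and form
\[
Z=(P\times Y)/{\sim},\qquad (pu,\alpha)\sim(p,\beta)\ \text{ for } u\in L(\alpha,\beta).
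\]
This is an equivalence relation, because paths can be reversed and concatenated. It respects endpoints, because $L(e,e')\subseteq L(v,v')$. So $Z$ is a graph, and $\phi[p,\alpha]=\theta(p)\alpha$ defines a graph map $\phi:Z\to T$. Every $r\in R$ labels an arrow, so the copies of $Y$ indexed by $p$ and $pr$ meet in $Z$. Hence $Z$ is connected.

Suppose that edges $[p,e]$ and $[p',e']$ have a common endpoint $[p,v]=[p',v']$ and the same image in $T$. Then $p=p'u$ with $u\in L(v,v')$, and $\theta(u)e=e'$. By (\ref{Eqn:Closed}) there is $u'\in L(e,e')$ with $\theta(u')=\theta(u)$. Now $u^{-1}u'$ lies in $L(v,v)\cap\ker\theta$, so $u=u'$ in $P$. Therefore $[p,e]=[p'u',e]=[p',e']$. Thus $\phi$ is a locally injective map from a connected graph to a tree, and so it is injective.

If $p\in P$ and $\theta(p)w=w'$, injectivity gives $[p,w]=[1,w']$, so $p$ is represented by an element of $L(w,w')$. Hence $H(w,w')=\theta L(w,w')$, which we have computed. In the same way, if $\theta(p)=1$ then $[p,a]=[1,a]$. So $p$ is represented by an element of $L(a,a)\cap\ker\theta$, and $p=1$. Thus $P\cong H$, and Tietze transformations remove the generators outside $X$.
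\end{proof}

A \emph{core} for $H=\gp{X}$ will mean a subgraph $S=HY$ of $T$, where $Y$ is a finite subtree that meets $xY$ for each $x\in X$. It is an $H$-invariant subtree with finitely many $H$-orbits of cells. We can construct a core containing any given finite set of vertices. By Theorem~\ref{Thm:Subtree} we can decide whether a vertex $w$ lies in $S$, since this happens exactly when $H(v,w)\ne\emptyset$ for some vertex $v$ of $Y$.

\subsection{Height functions and axes}

\begin{definition}
Let $c$ be an element of a group $Q$. A \emph{height function} for $c$ on $Q$ is a map $\pi:Q\to\Z$ with the following properties.
\begin{enumerate}
\item[(H1)] There is $\tau>0$ such that $\pi(cy)=\pi(y)+\tau$ for all $y\in Q$.
\item[(H2)] For each finitely generated $H\le Q$ and each $g\in Q$ there is $N$ such that
\[
|\pi(yhg)-\pi(y)|\le N
\]
for all $h\in H$ and all $y\in Q$ with $yHy^{-1}\cap\gp{c}=1$.
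\end{enumerate}
\end{definition}

If $c$ has a height function, then $c$ has infinite order. Composing with inner automorphisms gives height functions for all conjugates of $c$.

Recall that $E$ is \emph{almost malnormal} in $A$ if $E\cap sEs^{-1}$ is finite for every $s\in A\setminus E$. For the rest of \S\ref{Sec:Amalgam} we add the assumption
\begin{equation}\tag{$*$}
\text{$E$ is almost malnormal in $A$, and some $c_0\in E$ has a height function on $A$.}
\end{equation}
An element of $G$ that fixes no vertex of $T$ translates along a line, called its \emph{axis}.

\begin{lemma}\label{Lem:Overlap}
Let $c\in G$ have axis $\ell$, and let $S$ be a core for a finitely generated subgroup $H\le G$. There is $N$ such that $\ell\cap yS$ has length at most $N$ for all $y\in G$ with $yHy^{-1}\cap\gp{c}=1$.
\end{lemma}

\begin{proof}
Choose two consecutive edges of $\ell$ that meet at a vertex of the same type as $a$. They have the form $te_0$ and $tse_0$, with $t\in G$ and $s\in A\setminus E$. Put $e_1=se_0$, and let $E'=sEs^{-1}$ be its stabilizer.

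\smallskip
\emph{Claim. For every finitely generated $K\le A$, the set $E\cap KE'$ is covered by finitely many right cosets of $K$.}

If $K\cap\gp{c_0}\ne1$, then $K\cap E$ has finite index in $E$ and the claim is clear. Otherwise let $\pi$ be a height function for $c_0$ on $A$, and let $x\in E\cap KE'$. Then $xx'=k$ for some $x'\in E'$ and $k\in K$. Since $xs\notin E$, we have $xE'x^{-1}\cap\gp{c_0}=1$. Applying (H2) to $E'$ and to $K$ bounds
\[
|\pi(k)-\pi(x)|\quad\text{and}\quad|\pi(k)-\pi(1)|
\]
independently of $x$. So $\pi$ is bounded on $E\cap KE'$. But $\pi$ is finite-to-one on $E$, by (H1) and because $\gp{c_0}$ has finite index in $E$. Thus $E\cap KE'$ is finite, and the claim is proved.

\smallskip
We deduce that the $H$-invariant set
\[
U=\{u\in G\mid ue_0\text{ and }ue_1\text{ lie in }S\}
\]
consists of finitely many cosets $Hu$. Since $S$ has finitely many $H$-orbits of edges, it is enough to fix $u_0\in U$ and consider those $u$ with $ue_0\in Hu_0e_0$ and $ue_1\in Hu_0e_1$. Such an element can be written as
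\[
u=hu_0x=h'u_0x',\qquad h,h'\in H,\quad x\in E,\quad x'\in E'.
\]
Then $xx'^{-1}$ lies in $K=A\cap u_0^{-1}Hu_0$, which is finitely generated by Theorem~\ref{Thm:Subtree}. So $x\in E\cap KE'$. The coset $Hu=Hu_0x$ depends only on $Kx$, and the claim leaves finitely many possibilities for it.

Let $d$ be the number of cosets in $U$, and suppose that $yHy^{-1}\cap\gp{c}=1$. Then the cosets $Hy^{-1}c^mt$, for $m\in\Z$, are distinct. Hence the subtree $yS$ contains $c^mt(e_0\cup e_1)$ for at most $d$ values of $m$. We may take $N=(d+1)\tau+2$, where $\tau$ is the translation length of $c$.
\end{proof}

\subsection{Passing to the amalgam}

\begin{theorem}\label{Thm:Effective}
Under assumption $(*)$, the group $G$ is effective. Its algorithms are obtained uniformly from those of $A$ and $V$ and from generators of $E$ written in both factors.
\end{theorem}

\begin{proof}
Presentations are given by Theorem~\ref{Thm:Subtree}, so it remains to compute $M=M(c,H,g)$. The midpoint $v$ of $[a,ca]$ is a vertex. It is either fixed by $c$ or on the axis of $c$.

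Suppose that $cv=v$. Then $c^m\in Hg$ if and only if $c^m\in H(gv,v)g$. By Theorem~\ref{Thm:Subtree} we can compute the latter set, which is empty or a coset of a finitely generated subgroup in the stabilizer of $v$. This stabilizer is effective, so we obtain $M$. The case $c=1$ shows that membership in $H$ is decidable.

Now suppose that $v$ lies on the axis of $c$. Take a core $S$ for $H$ containing $v$ and $gv$, and search for $k\ge1$ such that
\[
c^k\in H,\qquad\text{or}\qquad\text{neither $c^kv$ nor $c^{-k}v$ lies in $S$.}
\]
Both conditions are decidable, and the search ends by Lemma~\ref{Lem:Overlap} with $y=1$. If $m\in M$ then $c^mv\in Hgv\subseteq S$, and so $[v,c^mv]\subseteq S$. The second condition therefore gives $M\subseteq[-k,k]$. In either case Remark~\ref{Rem:Finite} applies with $N=k$.
\end{proof}

To repeat the construction we need height functions on $G$.

\begin{lemma}\label{Lem:Heights}
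Under assumption $(*)$, an element $c$ has a height function on $G$ in each of the following cases:
\begin{enumerate}[(1)]
\item $c$ fixes no vertex of $T$;
\item $c\in A$ has a height function $\pi_A$ on $A$, and $xEx^{-1}\cap\gp{c}=1$ for all $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\pi(y)$ will depend only on the vertex $yb$. To check (H2) for $H$ and $g$, we fix a core $S=HY$ containing $b$ and $gb$, and let $y$ satisfy $yHy^{-1}\cap\gp{c}=1$. The subtree $yS$ then contains both $yb$ and $yhgb$, for every $h\in H$.

(1) Number the vertices of the axis $\ell$ consecutively in the direction of translation. Let $\pi(y)$ be the number of the vertex of $\ell$ nearest to $yb$. Then (H1) holds. The projection of $yS$ to $\ell$ is either a single vertex or $\ell\cap yS$, so (H2) follows from Lemma~\ref{Lem:Overlap}.

(2) The edges at $a$ are the edges $xe_0$ with $x\in A$. By (H2) for the subgroup $E\le A$, there is $N_0$ such that, for all $x\in A$, the values of $\pi_A$ on $xE$ are within $N_0$ of $\pi_A(x)$. Define
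\[
\bar\pi(xe_0)=\min\pi_A(xE),\qquad \pi(y)=\bar\pi\bigl(\text{first edge of }[a,yb]\bigr).
\]
Since $c$ fixes $a$, property (H1) is inherited from $\pi_A$.

If $a\notin yS$, then $[a,yb]$ and $[a,yhgb]$ have the same first edge, and $\pi(yhg)=\pi(y)$. If $a\in yS$, then both first edges lie in $yS$. So it is enough to bound, independently of $y$, the variation of $\bar\pi$ over the edges of $yS$ at $a$.

List the vertices of $Y$ of the same type as $a$ as $t_1a,\dots,t_ra$. The group $K_j=A\cap t_j^{-1}Ht_j$ is finitely generated, by Theorem~\ref{Thm:Subtree}. It has finitely many orbits on the edges of $t_j^{-1}S$ at $a$, because an element carrying one such edge to another must fix $a$. So these edges form a set $K_jF_je_0$, with $F_j\subset A$ finite.

If $a\in yS$, then $y^{-1}a=h_0t_ja$ for some $h_0\in H$ and some $j$. The element $x=yh_0t_j$ lies in $A$, and $yS=xt_j^{-1}S$. The edges of $yS$ at $a$ are therefore the edges $xkfe_0$ with $k\in K_j$ and $f\in F_j$. Also $xK_jx^{-1}\le yHy^{-1}$ meets $\gp{c}$ trivially. Hence
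\[
|\bar\pi(xkfe_0)-\pi_A(x)|\le N_0+|\pi_A(xkf)-\pi_A(x)|\le N_0+N_1,
\]
where $N_1$ is the largest of the constants given by (H2) for $\pi_A$ and the finitely many pairs $(K_j,f)$.
\end{proof}

\section{Coherence, embedding, recognition, enumeration}\label{Sec:Main}

We first treat the groups from which the chains are built. We then run the induction and draw the consequences for groups discriminated by $\Gamma$.

\subsection{Hyperbolic and virtually abelian vertex groups}

From a presentation of a hyperbolic group one can compute $\delta$ such that geodesic triangles in the Cayley graph are $\delta$-slim \cite{Pap96}. If $H=\gp{X}$ is quasi-convex, one can also compute a quasi-convexity constant for $H$ and a constant $\lambda$ with $|h|_X\le\lambda|h|$ for all $h\in H$ \cite[Prop.~4]{Kap96}. As is well known, this decides membership in $H$. It also gives a hyperbolicity constant for the Cayley graph of $(H,X)$, and hence a finite presentation of $H$ on $X$.

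\begin{lemma}\label{Lem:Gamma}
A locally quasi-convex hyperbolic group $\Gamma$ is effective, uniformly in its presentation. Every element of infinite order has a height function on $\Gamma$.
\end{lemma}

\begin{proof}
Presentations and membership were just discussed. A presentation of $\gp{c}$ reveals the order of $c$, and if this is finite then Remark~\ref{Rem:Finite} solves Problem~\ref{Prob:Powers}. So let $c$ have infinite order. Define $\pi(y)$ to be the least $m$ such that $c^m$ is a point of $\gp{c}$ nearest to $y$. Then $\pi(cy)=\pi(y)+1$ and $\pi(c^m)=m$.

From the constant $\lambda$ for $\gp{c}$ and the Morse lemma, compute $D$ such that $c^m$ is within $D$ of any geodesic $[c^i,c^j]$ whenever $i\le m\le j$. Let $H$ be finitely generated, with quasi-convexity constant $\kappa$, and let $g\in\Gamma$. Let $B$ be the ball of radius $2D+5\delta+\kappa+|g|$ about $1$ in $\Gamma$, and put $N=3|B|$. We claim that, for $y\in\Gamma$ and $z\in yHg$,
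\begin{equation}\label{Eqn:Pigeon}
|\pi(z)-\pi(y)|\ge N\quad\Longrightarrow\quad c^k\in yHy^{-1}\ \text{ for some }0<k\le N.
\end{equation}

Let $m$ lie between $\pi(y)$ and $\pi(z)$. Quadrilaterals are $2\delta$-slim, so $c^m$ is within $D+2\delta$ of a point $q$ on $[y,c^{\pi(y)}]$, on $[z,c^{\pi(z)}]$, or on $[y,z]$. In the first case $d(q,c^{\pi(y)})\le d(q,c^m)$, because $c^{\pi(y)}$ is nearest to $y$. Hence $c^m\in c^{\pi(y)}B$. In the second case, likewise, $c^m\in c^{\pi(z)}B$. In the third case $q$ is within $\delta+\kappa+|g|$ of $yH$, so $y^{-1}c^m\in HB$.

The first two cases account for at most $2|B|$ values of $m$. Among $N+1$ consecutive values, more than $|B|$ therefore fall under the third case, and two of them give the same coset $Hy^{-1}c^m$. This proves (\ref{Eqn:Pigeon}).

Property (H2) follows at once. Taking $y=1$ and $z=c^m\in Hg$ in (\ref{Eqn:Pigeon}) shows that the computable number $N$ satisfies the hypothesis of Remark~\ref{Rem:Finite}.
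\end{proof}

\begin{lemma}\label{Lem:Abelian}
A finitely generated virtually abelian group $V$ is effective, uniformly in its presentation.
\end{lemma}

\begin{proof}
Enumerate presentations of normal subgroups of finite index, and their Tietze transforms, until a standard free abelian presentation appears. This gives a free abelian subgroup $\Lambda\trianglelefteq V$ of finite index $d$, together with a basis.

Let $H=\gp{X}$, let $\theta:F(X)\to V$ be the natural map, and put $F_0=\theta^{-1}(\Lambda)$. Compute a basis and coset representatives for $F_0$. The kernel of $\theta$ is normally generated by the commutators of the basis elements, together with lifts of generators for the kernel of the linear map $F_0^{\mathrm{ab}}\to\Lambda$. This presents $H$.

We also obtain generators of $H_0=H\cap\Lambda=\theta(F_0)$ and a finite decomposition $H=\bigcup_jH_0h_j$. For $0\le i<d$, we have $c^{dq+i}\in H_0h_jg$ if and only if $h_jgc^{-i}$ lies in $\Lambda$ and is congruent to $(c^d)^q$ modulo $H_0$. Since $c^d\in\Lambda$, linear algebra over $\Z$ finds all such $q$. This solves Problem~\ref{Prob:Powers}.
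\end{proof}

\subsection{Iterated amalgamated products}

An element of a relatively hyperbolic group is \emph{hyperbolic} if it is not conjugate into a peripheral subgroup. The statement of (v) relies on two standard facts.

\begin{enumerate}
\item[(R1)] Peripheral subgroups are almost malnormal \cite[Prop.~2.36]{Osi06a}. A hyperbolic element $g$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(g)$, and $E(g)$ may be added to the peripheral family \cite[Cor.~1.7]{Osi06b}.
\item[(R2)] Consider a finite bipartite graph of groups. Suppose that each vertex group on the first side is relatively hyperbolic, and that its infinite incident edge groups are, up to conjugacy, distinct members of its peripheral family. Then the fundamental group is hyperbolic relative to the remaining peripheral subgroups together with the vertex groups on the second side (\cite{Dah03}; for this form see \cite[Cor.~1.5]{BW13}).
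\end{enumerate}

We may therefore form chains
\begin{equation}\label{Eqn:Chain}
\Gamma=G_0<G_1<\dots<G_n,\qquad G_{i+1}=G_i*_{E(g_i)}V_i,
\end{equation}
in which $V_i$ is finitely generated and virtually abelian, $G_i$ is hyperbolic relative to $V_0,\dots,V_{i-1}$, and $g_i\in G_i$ is hyperbolic of infinite order. A chain is specified by presentations of $\Gamma$ and the $V_i$, and by generators of each $E(g_i)$ written in both factors.

The next proof uses only two consequences of (R1). First, $E(g_i)$ is almost malnormal in $G_i$. Second, $\gp{g_i}$ meets every $G_i$-conjugate of $V_j$ trivially for $j<i$. The second holds because an almost malnormal subgroup containing a non-trivial power of $g_i$ must contain $g_i$.

\begin{theorem}\label{Thm:Chain}
There is an algorithm that takes a chain (\ref{Eqn:Chain}) over a locally quasi-convex hyperbolic group $\Gamma$ and a finite set $X\subset G_n$, and returns a finite presentation of $\gp{X}$ on $X$. Problem~\ref{Prob:Powers} is also uniformly solvable in the groups $G_n$.
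\end{theorem}

\begin{proof}
We prove two statements together, by induction on $i$:
\begin{enumerate}[(a)]
\item $G_i$ is effective, uniformly in the chain;
\item if $c\in G_i$ has infinite order and $\gp{c}$ meets all $G_i$-conjugates of $V_0,\dots,V_{i-1}$ trivially, then $c$ has a height function on $G_i$.
\end{enumerate}
For $i=0$ this is Lemma~\ref{Lem:Gamma}. Assume both statements for some $i<n$. By (b), the element $g_i$ has a height function on $G_i$, so the splitting $G_{i+1}=G_i*_{E(g_i)}V_i$ satisfies $(*)$. Lemma~\ref{Lem:Abelian} and Theorem~\ref{Thm:Effective} give (a) for $i+1$.

Let $c\in G_{i+1}$ be as in (b). If $c$ fixes no vertex of the Bass--Serre tree, apply Lemma~\ref{Lem:Heights}(1). Otherwise, since $c$ is not conjugate into $V_i$, we may conjugate it into $G_i$. It then has a height function on $G_i$ by induction, and $\gp{c}$ meets all conjugates of $E(g_i)\le V_i$ trivially. So Lemma~\ref{Lem:Heights}(2) applies.
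\end{proof}

\subsection{Centralizer extensions and discriminated groups}\label{Sub:Discriminated}

From now on $\Gamma$ is torsion-free, hyperbolic and locally quasi-convex. A \emph{centralizer extension} of a group $Q$ is an amalgam $Q*_{C(g)}(C(g)\times\Z^r)$, where $r\ge1$ and $C(g)$ is the centralizer of an element $g\ne1$.

We call a group \emph{toral} if it is torsion-free and hyperbolic relative to finitely generated abelian subgroups. By (R1), the centralizer of an element $g\ne1$ of a toral group is the cyclic group $E(g)$ when $g$ is hyperbolic, and is conjugate to a peripheral subgroup otherwise. In both cases it is abelian.

We quote four results. None of them involves local quasi-convexity.
\begin{enumerate}
\item[(F1)] A finitely generated group is discriminated by $\Gamma$ if and only if it embeds in a group obtained from $\Gamma$ by finitely many centralizer extensions \cite[Theorems D and E, and the paragraph after Theorem C]{KM12}.
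\item[(F2)] There is a procedure that halts on a finite presentation exactly when the group is hyperbolic relative to abelian subgroups \cite[Thm.~0.2]{Dah08}.
\item[(F3)] Given a torsion-free hyperbolic group and a finite system of equations and inequations, one can decide whether the system has a solution in that group \cite{Dah09,Sel09}.
\item[(F4)] Given finite presentations of two toral groups, one can decide whether the groups are isomorphic \cite{DG08}.
\end{enumerate}
In \cite{KM12} the group $\Gamma$ is assumed to be non-abelian. If it is abelian, which we can test, then it is trivial or infinite cyclic. In that case (F1) and Lemma~\ref{Lem:Standard} below are immediate, as all the groups concerned are free abelian.

Call a chain of centralizer extensions of $\Gamma$ \emph{standard} if every step has the form
\[
G_{i+1}=G_i*_{\gp{g_i}}V_i,\qquad V_i=\gp{g_i}\times\Z^{r_i},\qquad C_{G_i}(g_i)=\gp{g_i}.
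\]
The groups $V_j$ are abelian and not cyclic, so $g_i$ is not conjugate in $G_i$ into any $V_j$ with $j<i$. By induction each $G_i$ is toral, $g_i$ is hyperbolic, and $E(g_i)=\gp{g_i}$. Thus Theorem~\ref{Thm:Chain} applies to standard chains. The first assertion of the next lemma is well known.

\begin{lemma}\label{Lem:Standard}
Every iterated centralizer extension of $\Gamma$ is isomorphic to the last term of a standard chain. The standard chains can be enumerated.
\end{lemma}

\begin{proof}
Let $G_n$ be the last term of a standard chain, and extend the centralizer of $g\in G_n$ by $\Z^r$. If $C(g)$ is cyclic, replacing $g$ by a generator of $C(g)$ gives a longer standard chain.

Otherwise we may conjugate so that $C(g)=V_j$. The extension is then the last term of the chain obtained by changing $r_j$ to $r_j+r$. For $i>j$, this change replaces $G_i$ by $G_i*_{V_j}(V_j\times\Z^r)$. Since $g_i$ is not conjugate in $G_i$ into $V_j$, it fixes exactly one vertex in the tree of this amalgam. Its centralizer therefore lies in $G_i$ and is still $\gp{g_i}$. So the new chain is standard, and the first assertion follows by induction.

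For the second, it is enough to have a procedure that takes a standard chain and an element $g\in G_n$, and halts exactly when $g\ne1$ and $C(g)=\gp{g}$. We can test whether $g\neq1$ by Theorem~\ref{Thm:Chain}. If so, apply (F2) to the torsion-free group $\gp{G_n,t\mid [g,t]=1}$. When $C(g)=\gp{g}$, this group ends a standard chain and so is toral. When there is $z\in C(g)\setminus\gp{g}$, the elements $z$ and $t$ commute with $g$ but not with each other. The group is then not hyperbolic relative to abelian subgroups.
\end{proof}

Now enumerate all standard chains and all finite tuples $X$ in their last terms. Compute a presentation of each $\gp{X}$ by Theorem~\ref{Thm:Chain}. Apply all finite sequences of Tietze transformations to it, keeping track of the images of the generators. Call the resulting list $\mathcal{L}$. By (F1) and Lemma~\ref{Lem:Standard}, every finitely generated group discriminated by $\Gamma$ is finitely presented, and $\mathcal{L}$ consists of exactly the finite presentations of these groups. Each entry comes with an embedding in the last term of a standard chain.

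\begin{theorem}\label{Thm:Embedding}
Given a finite presentation of a group $G$ discriminated by $\Gamma$, we can compute a chain of centralizer extensions $\Gamma=G_0<\dots<G_n$, an embedding $G\hookrightarrow G_n$, and a finite presentation of $\gp{X}$ for any given finite $X\subset G$. Given any finitely presented group $G$ with a solution to its word problem, we can decide whether $\Gamma$ discriminates $G$.
\end{theorem}

\begin{proof}
Search $\mathcal{L}$ for the given presentation. The search succeeds exactly when $\Gamma$ discriminates $G$, and it then supplies the chain and the embedding. Theorem~\ref{Thm:Chain}, applied to the image of $X$, presents $\gp{X}$.

For the last assertion, run a second search in parallel. Enumerate the finite sets $W$ of words that are non-trivial in $G$. For each $W$, use (F3) to test whether some tuple in $\Gamma$ satisfies the relations of $G$ and the inequations $w\ne1$ for $w\in W$. By definition, some $W$ fails this test exactly when $\Gamma$ does not discriminate $G$. So exactly one of the two searches halts.
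\end{proof}

\begin{theorem}\label{Thm:Enumeration}
There is an algorithm that lists exactly one presentation for each isomorphism class of finitely generated groups discriminated by $\Gamma$.
\end{theorem}

\begin{proof}
Go through $\mathcal{L}$, and use (F4) to discard each entry that is isomorphic to an earlier one. To apply (F4) we must know that every finitely generated subgroup of a term $G_i$ of a standard chain is toral. For $i=0$, such a subgroup is quasi-convex and hence hyperbolic.

Let $H\le G_{i+1}$ be finitely generated. Its action on a core splits $H$ as a finite bipartite graph of groups, and the vertex groups are finitely generated by Theorem~\ref{Thm:Subtree}. Those on the first side are conjugate into $G_i$, so they are toral by induction. Those on the second side are abelian.

Since $\gp{g_i}$ is malnormal in $G_i$, the non-trivial edge groups at a vertex on the first side are cyclic, malnormal and pairwise non-conjugate in that vertex group. Each is the centralizer of its generator there. So each is either conjugate to a peripheral subgroup already, or may be added to the peripheral family by (R1). Now (R2) shows that $H$ is toral.
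\end{proof}

\end{document}
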